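\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\rM}{\mathbf r_M}

\title[Lower bounds for quantum cat maps]{An elementary proof of lower bounds for eigenfunctions of quantum cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\in\Sp(2n,\Z)$ have a simple dominant eigenvalue. Dyatlov and J\'ez\'equel
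proved that eigenfunctions and quasimodes of the associated quantum cat map have mass bounded
below on every open set satisfying a geometric control condition.
We give a short proof of this theorem which needs neither the fractal uncertainty
principle nor a symbol calculus. It combines the commutation relations of quantum
translations at the Ehrenfest time with an elementary approximation property of trigonometric
polynomials on closed invariant sets.
We also recover their results on semiclassical measures and on damped maps.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{DJ}, Dyatlov--J\'ez\'equel showed that eigenfunctions of a quantum cat map
cannot become small on a fixed open subset of the torus $\T^{2n}=\R^{2n}/\Z^{2n}$.
Under two assumptions on the underlying matrix, every eigenfunction $u$ satisfies
\begin{equation}\label{e:basic}
\|u\|\leq C_a\|\Op(a)u\|\quad\text{for each fixed}\quad a\in C^\infty(\T^{2n}),\ a\not\equiv 0,
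\end{equation}
uniformly in the semiclassical limit.

Their proof uses an anisotropic symbol calculus, a decomposition of the identity into words of
logarithmic length, porosity estimates, and the Cotlar--Stein theorem. These tools reduce
the problem to the fractal uncertainty principle of Bourgain--Dyatlov~\cite{BD},
whose proof there rests on the Beurling--Malliavin multiplier theorem.

In this paper we prove~\eqref{e:basic}, and the more general Theorem~\ref{t:general} behind it,
without any of these ingredients. Apart from the definition of the quantization, we
use only textbook facts about Fourier series on the torus and the binomial theorem.

\subsection{Setting and eigenfunction bounds}

Let $\sigma((x,\xi),(y,\eta))=\langle\xi,y\rangle-\langle x,\eta\rangle$ be the symplectic
form on $\R^{2n}$. We write the characters of the torus as
$$
\chi_w(z):=e^{2\pi i\sigma(w,z)},\quad w\in\Z^{2n}.
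$$
For an integer $N\geq 1$ and $\theta\in\T^{2n}$, the Hilbert space of quantum states
$\cH_N(\theta)$ has dimension~$N^n$. It consists of distributions on $\R^n$ which are quasi-periodic in position
and frequency, with phases given by $\theta$; see~\cite{BDB} or~\cite[\S2.2]{DJ} for the construction.
The \emph{quantum translations}
$$
W(w)u(x):=e^{2\pi i\langle\eta,x\rangle-\pi i\langle y,\eta\rangle/N}u(x-y/N),\quad w=(y,\eta)\in\Z^{2n},
$$
are unitary on $\cH_N(\theta)$ and satisfy
\begin{equation}\label{e:weyl}
W(w)W(w')=e^{\pi i\sigma(w,w')/N}\,W(w+w').
\end{equation}
The Weyl quantization of a function $a=\sum_w\hat a(w)\chi_w\in C^\infty(\T^{2n})$ is
$$
\Op(a):=\sum_{w\in\Z^{2n}}\hat a(w)W(w).
$$
A \emph{quantum cat map} for $A\in\Sp(2n,\Z)$ is a unitary operator $M$ on $\cH_N(\theta)$ such that
$M^{-1}\Op(a)M=\Op(a\circ A)$ for all $a$, or equivalently
\begin{equation}\label{e:egorov}
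MW(w)M^{-1}=W(Aw)\quad\text{for all}\quad w\in\Z^{2n}.
\end{equation}
We consider only those pairs $(N,\theta)$ for which $M$ exists, and we omit them from the notation
for operators. Our proofs use no property of $W$ and $M$ other than unitarity, \eqref{e:weyl}, and~\eqref{e:egorov}.
All constants are uniform in~$\theta$.

The matrix $A$ is fixed from now on, and we always assume that
\begin{equation}\label{e:gap}
\text{$A$ has a simple eigenvalue $\lambda$ with $|\lambda|>|\lambda'|$ for all other eigenvalues $\lambda'$.}
\end{equation}
The precise form of~\eqref{e:basic} is

\begin{theo}[{\cite[Theorem~1]{DJ}}]\label{t:basic}
Suppose that the characteristic polynomial of $A$ is irreducible over $\Q$, and let
$a\in C^\infty(\T^{2n})$, $a\not\equiv0$. Then there is $C_a$ such that~\eqref{e:basic} holds
for all large $N$ and all eigenfunctions $u\in\cH_N(\theta)$ of $M$.
\end{theo}

\subsection{Further results}

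By~\eqref{e:gap} and since $\det A=1$, the eigenvalue $\lambda$ is real and $|\lambda|>1$.
The matrix $A^{-1}$ is conjugate to the transpose of $A$, so $\lambda^{-1}$ is a simple eigenvalue too.
Fix real eigenvectors $e_\pm$ with $Ae_\pm=\lambda^{\pm1}e_\pm$. Let $V_\pm\subset\Q^{2n}$ be the
smallest subspace whose real span contains~$e_\pm$, and let the subtorus
$\T_\pm\subset\T^{2n}$ be the image of this real span.

\begin{defi}
An open set $U\subset\T^{2n}$ satisfies the \emph{geometric control condition} if for each $x\in\T^{2n}$ and
each sign $\pm$ there is $m\in\Z$ with $(A^mx+\T_\pm)\cap U\neq\emptyset$.
\end{defi}

In~\cite{DJ} this is called geometric control transversally to $\T_+$ and $\T_-$.
For $u\in\cH_N(\theta)$, put $\rM(u):=\min_{|\zeta|=1}\|Mu-\zeta u\|$. The main theorem is

\begin{theo}[{\cite[Theorem~2]{DJ}}]\label{t:general}
Let $a\in C^\infty(\T^{2n})$ and suppose that $\{a\neq0\}$ satisfies the geometric control condition.
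Then there is $C_a$ such that for all large $N$ and all $u\in\cH_N(\theta)$
\begin{equation}\label{e:general}
\|u\|\leq C_a\|\Op(a)u\|+C_a\rM(u)\log N.
\end{equation}
\end{theo}

With one additional argument, our method also gives the spectral gap for damped maps:

\begin{theo}[{\cite[Theorem~3]{DJ}}]\label{t:damped}
Let $b\in C^\infty(\T^{2n})$, $|b|\leq1$, and suppose that $\{|b|<1\}$ satisfies the geometric control condition.
Then there is $\eta<1$ such that $\Op(b)M$ has spectral radius less than $\eta$ for all large $N$.
\end{theo}

\subsection{Semiclassical measures and earlier work}

A sequence of unit vectors $u_j\in\cH_{N_j}(\theta_j)$, with $N_j\to\infty$,
\emph{converges weakly} to a probability measure $\mu$ on $\T^{2n}$ if
$$
\langle\Op(f)u_j,u_j\rangle\to\int f\,d\mu\quad\text{for all}\quad f\in C^\infty(\T^{2n}).
$$
Weak limits of eigenfunctions are called \emph{semiclassical measures}.
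We deduce Theorem~\ref{t:general} from the following slight sharpening of~\cite[Theorem~4]{DJ}.

\begin{theo}\label{t:measures}
Suppose that $u_j$ converges weakly to $\mu$ and $\rM(u_j)\log N_j\to0$. Then $\mu$ is $A$-invariant, and
$\supp\mu$ either contains a translate of $\T_-$ or is a union of translates of~$\T_+$.
\end{theo}

Quantum cat maps were introduced by Hannay--Berry~\cite{HB}; a recent survey is~\cite{Non}.
Their semiclassical measures need not be Lebesgue measure, by Faure--Nonnenmacher--De Bi\`evre~\cite{FNDB},
and for reducible characteristic polynomials they can live on proper subtori, by Kelmer~\cite{Kel}.
Full support was first proved for Laplace eigenfunctions on surfaces, by Dyatlov--Jin~\cite{DJin} and
Dyatlov--Jin--Nonnenmacher~\cite{DJN}. Schwartz~\cite{Sch} then treated cat maps with $n=1$.
After~\cite{DJ}, Kim~\cite{Kim} replaced~\eqref{e:gap} by a diagonalizability assumption, using
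the higher dimensional uncertainty principle of Cohen~\cite{Coh}. All these full support results
rely on a fractal uncertainty principle. The argument below is special to linear maps, and since it
uses compactness it gives no value for $C_a$.

Our starting point is older. Bonechi--De Bi\`evre~\cite{BoDB} and Faure--Nonnenmacher~\cite[\S3]{FN}
observed that evolution for the Ehrenfest time turns a fixed $W(w)$ into a translation
of macroscopic length along an eigendirection of $A$. They used this to show that a state concentrated on finitely
many periodic orbits becomes equidistributed, and hence to bound the weight of scars.
Proposition~\ref{p:propagation} below is an analogue for supports, with the periodic orbits
replaced by a closed invariant set.

The step which allows this replacement is Proposition~\ref{p:approx}. By duality, it says that a measure on such a set
has total mass zero if its Fourier coefficients vanish in a certain slab. It is thus a relative of
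Beurling's gap theorem for measures on the line (see~\cite{Koo,Pol}) and of the unique continuation estimate
inside the proof of~\cite{BD}, though we use neither. Its proof borrows two classical devices:
the splitting of a Fourier series along a half-space of frequencies, as in Helson--Lowdenslager~\cite{HL},
and approximation by polynomials without low order terms, the incomplete polynomials of Lorentz~\cite{Lor}.

\subsection{Outline of the proof}

Suppose that eigenfunctions $u$ concentrate on an invariant set $K$ which contains no translate of $\T_+$ or $\T_-$.
Let $T$ be the Ehrenfest time, $|\lambda|^T\approx N$. The operator $M^TW(w)M^{-T}$ translates states
along $e_+$ by an amount proportional to $\ell(w):=\sigma(w,e_-)$.
Take a bump function $f$ at a point of $K$. The line through this point in the direction $e_+$ leaves $K$.
Hence there is an interval $J$ such that, when $\ell(w)\in J$, the translated state
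$M^TW(w)M^{-T}u$ has no mass on $\supp f$.

Proposition~\ref{p:approx} provides a trigonometric polynomial $p$ which is close to~1 on $K$ and has only
frequencies with $\ell(w)\in J$. Then $u\approx M^T\Op(p)M^{-T}u$ is a finite combination of translated
states with no mass on $\supp f$. So $u$ has no mass there either, which is a contradiction.

\subsection{Structure of the paper}

\begin{itemize}
\item \S\ref{s:prelim} collects standard facts about $A$ and about weak limits.
\item \S\ref{s:proofs} derives Theorems~\ref{t:basic}, \ref{t:general}, and~\ref{t:measures} from Proposition~\ref{p:approx}.
\item \S\ref{s:approx} proves Proposition~\ref{p:approx}.
\item Appendix~\ref{s:damped}, which is not needed for the other results, proves Theorem~\ref{t:damped}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{The extreme eigendirections}

By~\eqref{e:gap}, as $t\to+\infty$ the matrices $\lambda^{-t}A^t$ converge to a projection onto $\R e_+$.
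Write it as $w\mapsto\ell(w)e_+$. Since $A$ is symplectic, $\sigma(\lambda^{-t}A^tw,e_-)=\sigma(w,e_-)$, and in
the limit $\ell(w)\sigma(e_+,e_-)=\sigma(w,e_-)$ for all $w$. Thus $\sigma(e_+,e_-)\neq0$, and we normalize it to be~1.
We then have
\begin{equation}\label{e:ell}
\ell(w)=\sigma(w,e_-),\qquad \ell(Aw)=\lambda\ell(w),\qquad \lambda^{-t}A^tw\to\ell(w)e_+.
\end{equation}

\begin{lemm}\label{l:tori}
1. For $w\in\Z^{2n}$, we have $\chi_w=1$ on $\T_\pm$ if and only if $\sigma(w,e_\pm)=0$.

\noindent 2. The image of the line $\R e_\pm$ is dense in $\T_\pm$, and $A\T_\pm=\T_\pm$.

\noindent 3. If the characteristic polynomial of $A$ is irreducible over $\Q$, then $\T_\pm=\T^{2n}$.
\end{lemm}
\begin{proof}
The kernel of $\sigma(w,\bullet)$ is a rational subspace, so it contains $e_\pm$ exactly when it
contains~$V_\pm$. This gives part~1. It follows that $\T_\pm$ and the closure of $\R e_\pm$ are annihilated by the same characters.
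A closed subgroup of the torus is determined by its annihilator, so they are equal.
Finally, $AV_\pm=V_\pm$ by minimality. Hence $A\T_\pm=\T_\pm$, and the characteristic polynomial of
$A|_{V_\pm}$ is a nonconstant rational factor of that of $A$, which gives part~3.
\end{proof}

We call $K\subset\T^{2n}$ \emph{invariant} if $AK=K$. If such a set contains $x+\T_\pm$, then it contains
$A^mx+\T_\pm$ for all $m$. Therefore
\begin{equation}\label{e:control}
\begin{gathered}
\text{an invariant set disjoint from an open set with the geometric}\\
\text{control condition contains no translate of $\T_+$ or of $\T_-$.}
\end{gathered}
\end{equation}

\subsection{Quantization and weak limits}

By~\eqref{e:weyl} we have $W(w)^*=W(-w)$ and $W(w')W(w)=\chi_{w'}(w/N)W(w)W(w')$. Summing Fourier series,
we get for $f\in C^\infty(\T^{2n})$ that $\Op(f)^*=\Op(\bar f)$ and
\begin{gather}
\label{e:norm}
\|\Op(f)\|\leq C_f:=\sum_w|\hat f(w)|,\\
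\label{e:translate}
\Op(f)W(w)=W(w)\Op\big(f(\bullet+w/N)\big).
\end{gather}

\begin{lemm}\label{l:limit}
Let $u_j\in\cH_{N_j}(\theta_j)$ be unit vectors, with $N_j\to\infty$.

\noindent 1. Some subsequence of $u_j$ converges weakly to a probability measure.

\noindent 2. If $u_j$ converges weakly to $\mu$, $f\in C^\infty(\T^{2n})$, and $y_j\to y$ in $\R^{2n}$, then
$$
\big\|\Op\big(f(\bullet+y_j)\big)u_j\big\|\to\|f(\bullet+y)\|_{L^2(\mu)}.
$$
\end{lemm}
\begin{proof}
We may assume that $m(w):=\lim_j\langle W(w)u_j,u_j\rangle$ exists for every $w$: in part~2 this is given, and in
part~1 it holds along a diagonal subsequence. Put $c_j(w):=\hat f(w)\chi_w(y_j)$ and $c(w):=\hat f(w)\chi_w(y)$.
By~\eqref{e:weyl} and dominated convergence,
$$
\begin{aligned}
\big\|\Op\big(f(\bullet+y_j)\big)u_j\big\|^2
&=\sum_{w,w'}c_j(w)\overline{c_j(w')}\,e^{\pi i\sigma(w,w')/N_j}\langle W(w-w')u_j,u_j\rangle\\
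&\to\sum_{w,w'}c(w)\overline{c(w')}\,m(w-w').
\end{aligned}
$$
The limit is nonnegative for every $f$, so $m$ is a positive definite function on $\Z^{2n}$, with $m(0)=1$.
By Bochner's theorem, $m(w)=\int\chi_w\,d\mu$ for a unique probability measure $\mu$.
Summing the Fourier series shows that $u_j$ converges weakly to $\mu$, and the limit above equals $\int|f(z+y)|^2\,d\mu(z)$.
\end{proof}

\section{Proofs of Theorems~\ref{t:basic}, \ref{t:general}, and~\ref{t:measures}}\label{s:proofs}

For $I\subset\R$, let $\cP(I)$ be the space of trigonometric polynomials spanned by the characters $\chi_w$
with $\ell(w)\in I$. The following statement, which involves no quantization, is proved in~\S\ref{s:approx}.

\begin{prop}\label{p:approx}
Let $K\subset\T^{2n}$ be a nonempty closed invariant set containing no translate of~$\T_-$.
For every nonempty open interval $J\subset\R$ and every $\varepsilon>0$ there is $p\in\cP(J)$ such that
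$|1-p|\leq\varepsilon$ on $K$.
\end{prop}

\subsection{Propagation to the Ehrenfest time}

Define
$$
T=T(N):=\bigg\lfloor\frac{\log N}{\log|\lambda|}\bigg\rfloor,\quad\text{so that}\quad
|\lambda|^{-1}<\frac{|\lambda|^T}{N}\leq1.
$$
For a sequence $N_j$ we write $T_j:=T(N_j)$.

\begin{prop}\label{p:propagation}
Let $K$ be as in Proposition~\ref{p:approx}. Suppose that $v_j$ converges weakly to a measure $\nu$ supported in $K$,
and that $u_j:=M^{T_j}v_j$ converges weakly to $\mu$. Then $\supp\mu$ is a union of translates of $\T_+$.
\end{prop}
\begin{proof}
1. Passing to a subsequence, we may assume that $\lambda^{T_j}/N_j\to c\neq0$. Then by~\eqref{e:ell}
\begin{equation}\label{e:shift}
A^{T_j}w/N_j\to c\,\ell(w)e_+\quad\text{for each}\quad w\in\Z^{2n}.
\end{equation}
By part~2 of Lemma~\ref{l:tori}, it is enough to show that $x-cte_+\in\supp\mu$ for all $x\in\supp\mu$ and $t\in\R$.
Suppose that this fails for some $x,t$. Since $\supp\mu$ is closed, we can choose an open interval $J\ni t$ and a function
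$f\in C^\infty(\T^{2n})$, supported near $x$, such that $f(x)\neq0$ and
$$
f(z+cse_+)=0\quad\text{for all}\quad z\in\supp\mu,\ s\in J.
$$
By~\eqref{e:translate}, \eqref{e:shift}, and Lemma~\ref{l:limit}, for each $w$ with $\ell(w)\in J$ we have
\begin{equation}\label{e:miss}
\begin{aligned}
\|\Op(f)W(A^{T_j}w)u_j\|&=\big\|\Op\big(f(\bullet+A^{T_j}w/N_j)\big)u_j\big\|\\
&\to\|f(\bullet+c\,\ell(w)e_+)\|_{L^2(\mu)}=0.
\end{aligned}
\end{equation}

\noindent 2. Fix $\varepsilon>0$ and take $p\in\cP(J)$ from Proposition~\ref{p:approx}.
Apply $M^{T_j}$ to the identity $v_j=\Op(p)v_j+\Op(1-p)v_j$. By~\eqref{e:egorov} this gives
$$
u_j=\sum_{w}\hat p(w)W(A^{T_j}w)u_j+M^{T_j}\Op(1-p)v_j.
$$
The sum runs over a finite set, independent of $j$, on which $\ell(w)\in J$. Now apply $\Op(f)$ and let $j\to\infty$.
Using~\eqref{e:miss}, \eqref{e:norm}, and Lemma~\ref{l:limit}, we get
$$
\|f\|_{L^2(\mu)}\leq C_f\|1-p\|_{L^2(\nu)}\leq C_f\,\varepsilon.
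$$
Since $\varepsilon$ is arbitrary, $\|f\|_{L^2(\mu)}=0$. This is impossible, because $x\in\supp\mu$ and $f(x)\neq0$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{t:measures}]
Choose $|\zeta_j|=1$ with $\|Mu_j-\zeta_ju_j\|=\rM(u_j)$. Telescoping gives
$\|M^ku_j-\zeta_j^ku_j\|\leq k\,\rM(u_j)$ for $k\geq0$, and this tends to~0 for $k=1$ and for $k=T_j$.
By~\eqref{e:norm}, both $Mu_j$ and $M^{T_j}u_j$ therefore converge weakly to $\mu$.
The first fact and the identity $M^{-1}\Op(f)M=\Op(f\circ A)$ show that $\mu$ is $A$-invariant.
So $K:=\supp\mu$ is a closed invariant set. If it contains no translate of $\T_-$, then
Proposition~\ref{p:propagation}, applied to the sequences $u_j$ and $M^{T_j}u_j$, shows that it is a union of translates of $\T_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
If the theorem is false, then for each $j$ there are $N_j\geq j$ and a unit vector $u_j\in\cH_{N_j}(\theta_j)$ with
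$$
\|\Op(a)u_j\|+\rM(u_j)\log N_j<1/j.
$$
By Lemma~\ref{l:limit}, a subsequence converges weakly to a probability measure $\mu$ with $\|a\|_{L^2(\mu)}=0$.
Thus $\supp\mu$ is disjoint from $\{a\neq0\}$. By Theorem~\ref{t:measures}, it is invariant and contains a translate
of $\T_+$ or $\T_-$. This contradicts~\eqref{e:control}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basic}]
By part~3 of Lemma~\ref{l:tori}, every nonempty open set satisfies the geometric control condition.
Apply Theorem~\ref{t:general} and note that $\rM(u)=0$.
\end{proof}

\section{Approximation with frequencies in a slab}\label{s:approx}

It remains to prove Proposition~\ref{p:approx}. We first approximate~1 using arbitrary positive values of $\ell$,
then using values in an interval of the form $[\kappa s,s]$, and finally we shrink that interval to a point.

\begin{proof}[Proof of Proposition~\ref{p:approx}]
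Let $\cA(I)$ be the closure in $C(K)$ of the restrictions to $K$ of elements of $\cP(I)$. We must show that $1\in\cA(J)$.
Complex conjugation maps $\cP(J)$ to $\cP(-J)$, so we may assume that $J$ contains a point $t>0$.
We will use the inclusion $\cP(I)\cP(I')\subset\cP(I+I')$.

\smallskip
\noindent 1. We first find $0<\alpha\leq\beta$ and a trigonometric polynomial $q$ such that
\begin{equation}\label{e:q}
q\in\cP([\alpha,\beta]),\qquad |1-q|\leq\tfrac15\quad\text{on }K.
\end{equation}
Let $d(z)$ be the distance from $z$ to $K$, and let $d_-(z)$ be the average of $d$ over $z+\T_-$.
Since $K$ contains no translate of $\T_-$, we have $d_->0$. So the continuous function $g:=d_--d$ is positive on $K$.
If $\ell(w)=0$, then $\chi_w=1$ on $\T_-$ by Lemma~\ref{l:tori}, and hence $\hat g(w)=0$.

The Fej\'er means of $g$ converge to $g$ uniformly. One of them is therefore a real trigonometric polynomial
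which is positive on $K$ and has no frequencies with $\ell(w)=0$. Sorting its terms by the sign of $\ell(w)$,
we write it as $h+\bar h$ with $h\in\cP((0,\infty))$. Then $\operatorname{Re}h>0$ on~$K$, so
$\max_K|1-\delta h|<1$ for some small $\delta>0$. For a large integer $r$, the function $q:=1-(1-\delta h)^r$ satisfies
$|1-q|\leq\frac15$ on $K$. It is a linear combination of positive powers of $h$, so it lies in $\cP([\alpha,\beta])$
for some $0<\alpha\leq\beta$.

\smallskip
\noindent 2. Put $\kappa:=\alpha/(2\beta\lambda^2)\in(0,1)$. We claim that
\begin{equation}\label{e:ratio}
1\in\cA([\kappa s,s])\quad\text{for every}\quad s>0.
\end{equation}
For $m\geq1$, expand $1=(q+(1-q))^{2m}$ and keep the terms with at least $m$ factors of $q$:
$$
q_m:=\sum_{i=m}^{2m}\binom{2m}{i}q^i(1-q)^{2m-i}.
$$
This is a linear combination of $q^m,\dots,q^{2m}$, so $q_m\in\cP([m\alpha,2m\beta])$.
On $K$, the remaining terms are bounded using~\eqref{e:q}:
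$$
|1-q_m|\leq\sum_{i=0}^{m-1}\binom{2m}{i}|q|^i|1-q|^{2m-i}
\leq4^m\Big(\frac65\Big)^m\Big(\frac15\Big)^m=\Big(\frac{24}{25}\Big)^m.
$$
Since $K$ is invariant, the same bound holds with $q_m$ replaced by $q_m\circ A^{2k}$, for any $k\in\Z$.
We have $\chi_w\circ A^{2k}=\chi_{A^{-2k}w}$ and $\ell(A^{-2k}w)=\lambda^{-2k}\ell(w)$.
Choose $k$, depending on $m$ and~$s$, such that $\lambda^{-2}s<2m\beta\lambda^{-2k}\leq s$.
Then $q_m\circ A^{2k}\in\cP([\kappa s,s])$. Letting $m\to\infty$ gives~\eqref{e:ratio}.

\smallskip
\noindent 3. We next show that
\begin{equation}\label{e:shrink}
\cA([t-s,t])\ \subset\ \cA([t-(1-\kappa)s,t])\quad\text{for every}\quad s>0.
\end{equation}
The right-hand side is a closed subspace, so it is enough to check that it contains $\chi_w$ whenever
$\ell(w)=t-s'$ with $0\leq s'\leq s$. This is clear if $s'=0$. If $s'>0$, we multiply the relation $1\in\cA([\kappa s',s'])$
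by $\chi_w$ and get $\chi_w\in\cA([t-(1-\kappa)s',t])$, which suffices.

Now $1=\chi_0\in\cA([0,t])$. Applying~\eqref{e:shrink} $k$ times, we see that $1\in\cA([t-(1-\kappa)^kt,t])$.
For large $k$ this interval is contained in $J$.
\end{proof}

\appendix

\section{Damped quantum cat maps}\label{s:damped}

Here we prove Theorem~\ref{t:damped}. Proposition~\ref{p:propagation} gives a fixed amount of damping from two
bounded time intervals which are an Ehrenfest time apart, and we iterate this gain.

Lemma~\ref{l:limit} implies that $\|\Op(b)\|\leq1+o(1)$ as $N\to\infty$. So we may replace $\Op(b)$ by the contraction
$B:=\Op(b)/\max(1,\|\Op(b)\|)$. Put $\Lambda:=|\lambda|$ and
$$
B_t:=M^{-t}BM^t,\qquad B_{[s,t)}:=B_{t-1}\cdots B_{s+1}B_s,
$$
where the product is the identity if $t\leq s$. Then $B_t$ is $\Op(b\circ A^t)$ times a scalar tending to~1, and
$\|(BM)^t\|=\|B_{[0,t)}\|$ for $t\geq0$.
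By~\eqref{e:weyl} we have $\|[W(w),W(w')]\|\leq2\pi|\sigma(w,w')|/N$, and by~\eqref{e:ell} we have
$\|A^t\|\leq C\Lambda^t$ for $t\geq0$. Summing Fourier series gives
\begin{equation}\label{e:comm}
\|[B_s,B_t]\|\leq C\Lambda^{|s-t|}/N.
\end{equation}

\begin{lemm}\label{l:block}
There are $L\geq1$ and $\eta_0\in(0,1)$ such that $\|B_{[T,T+L)}B_{[0,L)}\|\leq\eta_0$ for all large~$N$.
\end{lemm}
\begin{proof}
Suppose not. For $L=2j+1$, the norm in question equals $\|G_jM^TG_j\|$, where $G_j:=B_{[-j,j+1)}$.
So there are $N_j\to\infty$ and unit vectors $u_j$ with $\|G_jM^{T_j}G_ju_j\|\to1$.
By~\eqref{e:comm}, we may take $N_j$ so large that reordering the factors of $G_j$ changes it by at most $1/j$ in norm.

Put $v_j:=G_ju_j/\|G_ju_j\|$. Then $\|G_jM^{T_j}v_j\|\to1$, and also
$\|G_j^*v_j\|\geq\langle v_j,G_ju_j\rangle=\|G_ju_j\|\to1$.
Fix $t\in\Z$. Moving the factor $B_t$ to the right end or to the left end of $G_j$, we find that
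$\|B_tM^{T_j}v_j\|\to1$ and $\|B_t^*v_j\|\to1$.
By Lemma~\ref{l:limit}, along a subsequence $v_j$ and $M^{T_j}v_j$ have weak limits, and
$|b\circ A^t|^2$ has integral~1 with respect to each of them, for every $t$. Both limits are thus supported in the closed invariant set
$$
K:=\{z\in\T^{2n}\colon |b(A^tz)|=1\text{ for all }t\in\Z\}.
$$
By~\eqref{e:control}, $K$ contains no translate of $\T_+$ or $\T_-$. This contradicts Proposition~\ref{p:propagation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:damped}]
1. Put $R:=\lfloor T/2\rfloor$, $\varepsilon_N:=T^2N^{-1/2}$, and
$$
\omega_s:=\|B_{[T+s,T+R)}B_{[s,T)}\|\leq1,\quad s\geq0.
$$
Note that $\omega_0=\|(BM)^{T+R}\|$. By~\eqref{e:comm}, the operators $B_T,\dots,B_{T+R-1}$ commute with each other up to
$\mathcal O(N^{-1/2})$. Moving those with index less than $T+t$ to the far left and discarding them, we get
\begin{equation}\label{e:drop}
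\|B_{[T+s,T+R)}B_{[t,T)}\|\leq\omega_t+C\varepsilon_N\quad\text{for}\quad0\leq s\leq t.
\end{equation}

\noindent 2. Let $L'\geq L$ be an integer independent of $N$, to be chosen below. For $0\leq s\leq R-L'$, put $G:=B_{[T+s,T+s+L)}$ and
commute it to the right:
\begin{equation}\label{e:move}
GB_{[s,T)}=B_{[s+L',T)}\,GB_{[s,s+L')}+\sum_{t=s+L'}^{T-1}B_{[t+1,T)}\,[G,B_t]\,B_{[s,t)}.
\end{equation}
By~\eqref{e:comm} and $\Lambda^T\leq N$, in this sum $\|[G,B_t]\|\leq C_0\Lambda^{s-t}$, with $C_0$ independent of $L'$.
Also by~\eqref{e:comm}, $B_{[s,s+L')}=B_{[s,s+L)}B_{[s+L,s+L')}+\mathcal O_{L'}(N^{-1})$.
So Lemma~\ref{l:block}, conjugated by $M^s$, gives $\|GB_{[s,s+L')}\|\leq\eta_0+\mathcal O_{L'}(N^{-1})$.
Multiply~\eqref{e:move} on the left by $B_{[T+s+L,T+R)}$ and use~\eqref{e:drop}. For large $N$ we obtain
\begin{equation}\label{e:recursion}
\omega_s\leq\eta_0\,\omega_{s+L'}+C_0\sum_{k\geq L'}\Lambda^{-k}\omega_{s+k+1}+C_1\varepsilon_N,\quad0\leq s\leq R-L',
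\end{equation}
where $C_1$ may depend on $L'$.

\noindent 3. Choose $L'$ large, and then $\gamma>1$ close to~1, so that
$$
\tau:=\eta_0\gamma^{L'}+C_0\sum_{k\geq L'}\Lambda^{-k}\gamma^{k+1}<1.
$$
Then for all $s\geq0$ we have
$$
\omega_s\leq\gamma^{s+L'-R}+\frac{C_1\varepsilon_N}{1-\tau}.
$$
Indeed, this is trivial for $s>R-L'$, and for the other $s$ it follows from~\eqref{e:recursion} by descending induction.
Taking $s=0$ gives $\|(BM)^{T+R}\|\leq CN^{-\delta}$ for some $C,\delta>0$. The spectral radius of $BM$ is therefore at most
$(CN^{-\delta})^{1/(T+R)}$, which tends to $\Lambda^{-2\delta/3}<1$ as $N\to\infty$.
\end{proof}

\end{document}
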